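# Arbitrary defect histories in the O(n) symmetric time-dependent Ginzburg–Landau model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which motions and branch processes of topological defects are produced by actual solutions of the O(n) symmetric time-dependent Ginzburg–Landau equation in a periodic box of dimension $d$, for $2\le n\le d$. Take any history of defects with finitely many branch points, each of finite degeneracy and with nonzero spatial Jacobian matrix. We prove that, up to an arbitrarily small displacement and a change of clock, it is the entire zero set of a smooth solution. The solution ends arbitrarily close to the prescribed final field. For $n\ge3$ and branch points of rank at least two, the free energy dissipated can be made arbitrarily small. For $n=2$ it cannot. We also show that the solution issuing from a Baire-typical initial datum passes through every nondegenerate history.

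## 1. Introduction

The time-dependent Ginzburg–Landau (TDGL) model is a standard description of ordering after a quench. Its topological defects are the zeros of the $n$-component order parameter. Halperin [1] and Liu and Mazenko [2,3] expressed their density and velocity through this field.

Jiang [4] extended these expressions to defects of any dimension $d-n$ by means of the $\phi$-mapping topological current. That paper also describes limit points, bifurcation points and higher degenerate points, at which defects appear, disappear, split or merge with conserved total charge. The analysis is kinematic, since the equation of motion is not used. It leaves open whether these processes occur in solutions, and whether the equation imposes further rules.

Much rigorous work has since been done for $n=2$. In the limit of small cores, vortex motion and collisions are described in [5–7], and the product estimate [8] bounds vortex displacement in terms of energy. Conservation of the initial zeros during the formation of cores is proved in [9].

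The closest results concern other equations. Enciso, Lucà and Peralta-Salas [10] prescribed vortex structures of a viscous fluid at finitely many times, using perturbations that decay on separated time scales; see also [11]. Enciso and Peralta-Salas [12] realized any generic reconnection pattern of vortex lines in the Gross–Pitaevskii equation on $\mathbb R^3$. Their pattern is rescaled and appears as a union of components of the zero set, so other vortices are not excluded. Their method is Runge approximation, whose parabolic version is in [13].

In this paper we prescribe the *entire* zero set of a TDGL solution, at its given size and throughout the process. We treat all $2\le n\le d$, degenerate branch points and an arbitrary final state. We also find a sharp energetic difference between $n=2$ and $n\ge3$. Unlike [12], we do not control the rate at which the history is traversed.

The proof adds thin layers to the initial datum, each much thinner and faster than the last. The separation of time scales comes from [10]. Changing one component at a time is modelled on convex integration [14].

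The plan is as follows. Section 2 describes defect histories and states the results. Section 3 constructs the motion of defects at regular points. Section 4 constructs the branch processes, completes the proofs and shows that the hypotheses are needed.

## 2. Topological structure of defect histories in the TDGL model

Let $M=\mathbb R^d/(L\mathbb Z)^d$ with any $L>0$. At zero temperature, and in suitable units, the model is

$$\partial_t\phi=\Delta\phi+N(\phi),\qquad N(\phi)=(1-|\phi|^2)\phi .\tag{1}$$

It is the gradient flow of the free energy

$$\mathcal F(\phi)=\int_M \tfrac12|\nabla\phi|^2+\tfrac14(1-|\phi|^2)^2 .$$

Smooth data $\phi_0$ give global smooth solutions with $\sup|\phi|\le\max(1,\sup|\phi_0|)$. Since $N$ is one-sided Lipschitz and $|\phi|^2\le1+1/(2t)$, the equation is also well posed in $L^2$. Parabolic regularity then gives the following continuity property.

**(C)** If the data converge in $L^2$, the solutions converge in $C^\infty(M\times[t_1,T])$ for all $0<t_1<T$.

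Call a field on $M$ *regular* if $0$ is a regular value. For regular fields, the topological current $\delta(\phi)J(\phi/x)$ of [4] is integration over the zero set, oriented by $\phi$. We therefore study oriented zero sets.

A *history* is a smooth map $f:M\times[0,1]\to\mathbb R^n$, which need not solve any equation. Write $f_s=f(\cdot,s)$. A *branch point* is a zero at which $D_xf$ has rank less than $n$, and this rank is called the rank of the point. Let $B$ be the set of branch points and put $d_B=\min(1,\operatorname{dist}(\cdot,B))$.

The history is *admissible* if $B$ is a finite subset of $\{0<s<1\}$ and, for some $c_0>0$ and some integer $\ell\ge1$,

$$|f|+\nu(D_xf)\ge c_0\,d_B^{\,\ell}.\tag{2}$$

Here $\nu$ is the smallest of the $n$ singular values. By the Łojasiewicz inequality [15], (2) is automatic if $f$ is analytic near its isolated branch points.

The history is *Morse* if $0$ is a regular value of $f$ and the function $s$ on $f^{-1}(0)$ has only nondegenerate critical points, with distinct critical values in $(0,1)$. Morse histories are generic and admissible. Their branch points have rank $n-1$; they are the ordinary creations, annihilations and reconnections.

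A field $\phi$ on $M\times I$ is an *$\varepsilon$-copy* of $f$ if there are an increasing homeomorphism $\sigma:[0,1]\to I$ and a continuous family of homeomorphisms $\Phi_s$ of $M$ such that:

- each $\Phi_s$ moves points by less than $\varepsilon$;
- $(x,s)\mapsto(\Phi_s(x),\sigma(s))$ maps $f^{-1}(0)$ onto the whole of $\phi^{-1}(0)$, and $B$ onto the branch points of $\phi$;
- away from $B$, each $\Phi_s$ is a local diffeomorphism and preserves the orientation of the defects.

Copies compose, and their errors add.

**Theorem 1.** *Let $2\le n\le d$, and let $f$ be an admissible history whose branch points have rank at least one. For every $\varepsilon>0$ and every integer $m\ge1$ there are a smooth datum $\phi_0$ and a time $T\in(0,\varepsilon)$ such that the solution of (1) has the following properties.*

*(a) On $[0,T]$ it is an $\varepsilon$-copy of $f$. At each branch point, $\phi(\Lambda_s(x),\sigma(s))$ and $Af$ have the same $m$-jet. Here $(x,s)\mapsto(\Lambda_s(x),\sigma(s))$ is a smooth local change of coordinates, and $A$ is a smooth matrix function with $\det A>0$.*

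*(b) $\|\phi_0-f_1\|_{L^4}<\varepsilon$ and $\|\phi(T)-f_1\|_{C^m}<\varepsilon$.*

*(c) If $n\ge3$ and all branch points have rank at least two, then also $\|\phi_0-f_1\|_{H^1}<\varepsilon$.*

The free energy is continuous on $H^1\cap L^4$. So in case (c), which includes every Morse history with $n\ge3$, the dissipated energy $\mathcal F(\phi_0)-\mathcal F(\phi(T))$ is as small as we wish.

If $f_1$ is the ground state $e_1=(1,0,\dots,0)$ and $\varepsilon<1$, then $\phi^1(T)>0$. The maximum principle then excludes all later defects. For example, when $n=d=3$, a solution of arbitrarily small free energy can create a monopole pair, carry it along prescribed macroscopic paths and annihilate it, with no other defect at any time.

**Theorem 2.** *Let $\mathcal X=L^2(M;\mathbb R^n)$ with $2\le n\le d$, or $\mathcal X=H^1\cap L^4$ with $3\le n\le d$. There is a dense $G_\delta$ set of data in $\mathcal X$ whose solutions have the following property. For every Morse history $f$ and every $\varepsilon>0$, the solution is an $\varepsilon$-copy of $f$ on some time interval contained in $(0,\varepsilon)$.*

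Copies will be recognized by the following form of the homotopy method of singularity theory [16]. It holds for any number of components.

**Lemma 1.** *Let $f$ be admissible and $m\ge\ell+2$. Let $q(x,s)$ be smooth in $x$, with all $x$-derivatives continuous in $(x,s)$, and suppose that*

$$|q|+|D_xq|\le\varepsilon\, d_B^{\,m}.$$

*For small $\varepsilon$, the field $f+q$ satisfies (2) with the same $B$ and $\ell$, and is an $O(\varepsilon)$-copy of $f$ with $\sigma(s)=s$. Off $B$ we have*

$$(f+q)(\Phi_s(x),s)=A(x,s)f(x,s),\qquad\det A>0.$$

*If $q$ is smooth, so are $\Phi$ and $A$ off $B$. They are the identity at times when $q$ vanishes.*

*Proof.* For $0\le\lambda\le1$, the field $f^\lambda=f+\lambda q$ satisfies (2) with constant $c_0/2$. Put

$$D=D_xf^\lambda,\qquad Q=DD^T+|f^\lambda|^2I,\qquad V=-D^TQ^{-1}q .$$

Off $B$ the vector field $V$ is smooth in $x$, and $|V|\le\|Q^{-1/2}\|\,|q|\le C\varepsilon d_B^2$. Set $V=0$ on $B$. For each fixed $s$, its flow in $\lambda$ exists and cannot reach or leave $B$. The flow is continuous in $(x,s)$ and moves points by $O(\varepsilon)$. Along it,

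$$\frac{d}{d\lambda}f^\lambda=q+DV=\big(Q^{-1}q\,(f^\lambda)^T\big)f^\lambda .$$

Integrating this linear equation gives $A$. ∎

## 3. Transport of the defect charges at regular points

The mechanism is already visible for $n=d=2$. Add the layer $(0,-a\chi(x_1/\delta))$ to the field $(x_1,x_2)$, where $\chi$ is a bump function with $\chi(0)=1$. The zero now lies at $(0,a)$. Diffusion returns it to the origin in a time of order $\delta^2$, during which the rest of the field hardly changes. We shall iterate this step.

Two relations between fields are needed. We write $F\sim h$ if $F=Ah$, where $A:M\to GL_n^+(\mathbb R)$ is smooth and homotopic to the constant $I$.

We say that a regular field $F$ *$\varepsilon$-shadows* $h$ if some regular field $\tilde F$, with $\|\tilde F-h\|_{C^1}<\varepsilon$, has the same oriented zero set as $F$. This is an open condition. Indeed, $F=A\tilde F$ near the common zero set, with $\det A>0$. For $F_1$ near $F$ we may take

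$$\tilde F_1=\tilde F+\beta A^{-1}(F_1-F),\tag{3}$$

where $\beta$ is a cutoff equal to one near that set.

Take $r=2$ when Theorem 1(c) is to be proved, and $r=1$ otherwise. In an orthonormal frame of $\mathbb R^n$, write $h=(h',h'')$ with $h'\in\mathbb R^r$. Equation (1) is the same in every such frame.

Suppose that the zeros of $h$ have rank at least $r$, and that all but finitely many have rank $n$. Then, in almost every frame, every $r$-tuple of components of $h$ is regular. Where $h\ne0$ this follows from parametric transversality. It is automatic at zeros of rank $n$, and each remaining zero excludes only a null set of frames.

Let $\rho:M\to\mathbb R^r$ be regular, with zero set $Y$. A *profile* is a smooth function $P$ on $\mathbb R^r$ with

$$|\partial^\alpha P(\xi)|\le C_\alpha(1+|\xi|)^{-r-1-|\alpha|}.$$

A *layer* is a field $w=g(x)P(\rho(x)/\delta)$ with $g$ smooth, or a finite sum of such fields. Put $w_t=e^{t\Delta}w$. For a smooth vector field $X$ tangent to $Y$, and $0<t\le1$, we have

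$$|w_t|+|Xw_t|+\sqrt t\,|\nabla w_t|\le C\|g\|_{C^1}\min(1,\delta/\sqrt t).\tag{4}$$

To prove this, note that $|X\rho|\le C|\rho|$, so

$$|w|+|Xw|\le C\|g\|_{C^1}(1+|\rho|/\delta)^{-r-1}.$$

Let $G_t$ be the heat kernel. The commutator $[X,e^{t\Delta}]$ has kernel

$$(X(x)-X(x'))\cdot\nabla G_t(x-x')+G_t(x-x')\operatorname{div}X(x').$$

This kernel, and those of $e^{t\Delta}$ and $\sqrt t\,\nabla e^{t\Delta}$, are bounded by $CG_{2t}$. Since $Y$ has codimension $r$, the $G_{2t}$-average of $(1+|\rho|/\delta)^{-r-1}$ is at most $C\min(1,\delta/\sqrt t)^r$. This gives (4). The same majorant shows that, as $\delta\to0$, $w_t\to0$ uniformly in $t$ outside any neighbourhood of $Y$.

Now let $\phi$ be the solution with datum $F+w$, where $F$ is smooth. Write

$$\phi=F+w_t+E,\qquad E=(e^{t\Delta}F-F)+\int_0^te^{(t-t')\Delta}N(\phi)\,dt'.$$

The solution is bounded uniformly in $\delta$. So is $X\phi$, by Duhamel's formula, the commutator bound and Gronwall's inequality. Therefore

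$$|E|+|XE|\le C_Ft,\qquad|\nabla E|\le C_F\sqrt t .\tag{5}$$

Constants $C_F$ may depend on $F$ and $g$, but not on $t$ or $\delta$.

As $\delta\to0$, the layer tends to zero in $L^4$. If $r=2$, scaling gives $\limsup\|\nabla w\|_{L^2}\le C\|g\|_\infty$, so $w$ also tends weakly to zero in $H^1$. Hence

$$\|F+w-f_1\|_{H^1}^2\le\|F-f_1\|_{H^1}^2+C\|g\|_\infty^2+o(1),\tag{6}$$

where $C$ depends only on $\rho$ and $P$. We call $C\|g\|^2_\infty$ the *cost* of the layer. Costs matter only when $r=2$.

We build the history backwards. Suppose that the solution with datum $F$ has certain properties on $[0,T]$ that are open in $C^\infty$. A *stage* replaces $F$ by $F+w$, choosing first a small time $t_1$ and then a small $\delta$. By (C), the properties persist on $[t_1,T]$, so only $[0,t_1]$ has to be examined.

A continuous nondecreasing *clock* $s(t)$ records which field $f_s$ is shadowed at time $t$. Each stage redefines it only on $[0,t_1]$. The data, layers and homotopies may depend smoothly on a parameter in a compact set. All estimates and choices below are uniform in that parameter.

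**Lemma 2 (preparation).** *Let $h$ be regular, with its zeros in $Y$, and let $F\sim h$ and $\varepsilon>0$. Finitely many stages, of total cost less than $\varepsilon$, produce a datum $Ah$ with $A$ homotopic to $I$ and $A=I$ near $Y$. In each stage the solution $\varepsilon$-shadows $h$ on $[0,t_1]$.*

*Proof.* Choose a smooth path $A_\lambda$ with $F=A_0h$ and $A_1=I$, and a large integer $K$. Suppose the current datum is $Ah$, with $A=A_{(j-1)/K}$ on a neighbourhood $U$ of $Y$. Put

$$H=A_{j/K}-A_{(j-1)/K},\qquad w=\chi(\rho/\delta)Hh .$$

Here $0\le\chi\le1$ is compactly supported and equals one near $0$. We have $\|H\|_{C^1}\le C/K$, with $C$ independent of $j$ and $K$. The new matrix $A+\chi(\rho/\delta)H$ is homotopic to $A$ and equals $A_{j/K}$ near $Y$.

Let $\Theta=e^{t\Delta}\chi(\rho/\delta)$, so that $0\le\Theta\le1$ and $|\nabla\Theta|\le C/\sqrt t$. The difference

$$E_1=w_t-\Theta Hh=\int G_t(x-x')\,\chi(\rho(x')/\delta)\,\big(Hh(x')-Hh(x)\big)\,dx'$$

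satisfies $|E_1|\le C\sqrt t/K$ and $|\nabla E_1|\le C/K$. Define on $M$

$$q=(A_{(j-1)/K}+\Theta H)^{-1}(E_1+E).$$

By (5), $|q|\le C_F\sqrt t$ and $\|q\|_{C^1}\le C/K+C_F\sqrt t$. On $U$ we have

$$\phi=(A_{(j-1)/K}+\Theta H)(h+q).$$

Outside $U$, neither $\phi$ nor $h+q$ vanishes when $t_1$ and $\delta$ are small. Thus $\phi$ $\varepsilon$-shadows $h$ if $K$ is large. The $K$ stages have total cost $O(K\cdot K^{-2})$. ∎

The last estimate is the usual reason why sets of codimension two have zero capacity.

From now on $Y=\{h'=0\}$. Near $Y$ we use coordinates $(y,u)$, where $y$ is a tubular projection onto $Y$ and $u=h'$.

**Lemma 3 (displacement).** *Let $h$ and $h'$ be regular. Let $F=Ah$, with $A$ homotopic to $I$ and $A=I$ on a neighbourhood $U$ of $Y$. Let $w=(0,w'')$ be a layer supported in $U$.*

*For small $t_1$ and $\delta$, and for $t\le t_1$, all zeros of $\phi$ lie in a tube inside $U$. In this tube $\phi'$ vanishes exactly on a graph $u=\kappa(y)$. The restriction $\tilde g(y)$ of $\phi''$ to the graph satisfies*

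$$\|\kappa\|_{C^1}\le C_Ft,\qquad\|\tilde g-h''|_Y\|_{C^1}\le C\|g\|_{C^1}\min(1,\delta/\sqrt t)+C_F\sqrt t .\tag{7}$$

*Moreover, $F+w\sim(h',h''_*)$ whenever $h''_*=h''+w''$ on $Y$.*

*Proof.* Outside the tube, $F$ is bounded away from zero and $\phi-F$ is small. Inside it, $\phi'=u+E'$. The implicit function theorem and (5), with $X=\partial_y$, give the graph and its bound.

Differentiate $\tilde g=(h''+w_t''+E'')(y,\kappa(y))$. The term $\partial_yw_t$ is bounded by (4). The term $\partial_uw_t\,\partial_y\kappa$ is $O(C_F\sqrt t)$. The remaining errors are $O(C_Ft)$. This proves (7).

Finally, $F+w=A(h+w)$. The field $h''+w''-h''_*$ vanishes on the regular zero set of $h'$, so it equals $\Gamma h'$ for a smooth matrix $\Gamma$. Hence $h+w$ is the product of $(h',h''_*)$ with a unipotent matrix, which is homotopic to $I$. ∎

In this situation $\phi$ has the same oriented zero set as

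$$\Big(h'-\beta\kappa,\;\;h''+\beta\big[\tilde g-h''(y,\kappa(y))\big]\Big),\tag{8}$$

where $\beta$ is a fixed tubular cutoff. So (7) measures how closely $\phi$ shadows $h$.

**Lemma 4 (transport).** *Suppose that $[a,b]$ contains no branch time, that $F\sim f_b$, and that the clock starts at $b$. For every $\varepsilon>0$, finitely many stages of total cost less than $\varepsilon$ produce a datum $F_*\sim f_a$ and a clock starting at $a$. During these stages the solution $\varepsilon$-shadows $f_{s(t)}$.*

*Proof.* For each $s_0\in[a,b]$, choose a frame in which all $r$-tuples of components of $f_{s_0}$ are regular. They remain regular for $h$ in a $C^3$-neighbourhood of $f_{s_0}$. There the constants $C$ in (6) and (7), with $\rho=h'$, are uniform. By compactness, finitely many such neighbourhoods suffice.

Divide $[a,b]$ into short steps of length $\Delta s$. Pass from $f_{s+\Delta s}$ to $f_s$ by changing one component at a time. For each change, let $h'$ consist of $r$ of the other components. Apply Lemma 2, and then Lemma 3 with $w=g\chi(\rho/\delta)$, where $g$ is the required change.

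Since $\|g\|_{C^1}\le C\Delta s$, the solution $O(\Delta s)$-shadows $f_s$. In each of these stages, let the clock run linearly from $s$ to its old value at $t_1$. The displacements have total cost $O(\Delta s)$, and the preparations cost as little as we wish. ∎

## 4. The branch process of the topological current

We now treat the times at which regularity fails. Increase $m$ so that $m\ge\ell+2$.

### A. The branch process at a point of positive rank

We first simplify $f$ near each branch time $s_i$. Choose a frame in which $f'(\cdot,s_i)$ is regular. This is where the rank hypothesis is used.

Apply Lemma 1 to the static history $f'(\cdot,s_i)$, with

$$q=\zeta(s)\big(f'(\cdot,s)-f'(\cdot,s_i)\big),$$

where $\zeta$ is a cutoff to a short interval around $s_i$. After a small smooth isotopy and multiplication by a matrix, $f'$ is independent of $s$ near $s_i$.

Next replace $f''$, on a still shorter interval and with a cutoff, by its Taylor polynomial of degree $m$ in $s-s_i$. The change and its $x$-derivative are $O(|s-s_i|^{m+1})$, so Lemma 1 applies again.

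Both operations give arbitrarily close copies. They preserve $f_1$, and they preserve the $m$-jets in the sense of Theorem 1(a). We may therefore assume that, near $s_i$, the field $f'$ is static and regular and $f''$ is a polynomial in $s$. Put $Y=\{f'=0\}$.

Fix a small $\eta>0$. Call $|s-s_i|\le\eta$ the *window* and $|s-s_i|\le\eta/2$ the *inner window*.

A degenerate branch point is unstable, so we introduce parameters with which to restore it. Choose functions $b_\alpha:Y\times\mathbb R\to\mathbb R^{n-r}$ with three properties:

- they are polynomials in $s$ of degree at most $m+2$;
- they vanish at $s=s_i\pm\eta$;
- their $m$-jets at the branch points of time $s_i$ form a basis of the space of all such collections of jets.

Hermite interpolation supplies them. For $c$ in a small closed ball, put

$$g^c=f''|_Y+\sum_\alpha c_\alpha b_\alpha .$$

With $s=s_i+\eta-2\eta\theta$ we can write

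$$g^c(y,s)=f''(y,s_i+\eta)+\sum_{k=1}^{m+2}g_k(y)\theta^k,\qquad\|g_k\|_\infty\le C\eta+C_\eta|c| .\tag{9}$$

We need profiles whose heat evolutions at the origin are the powers of one function. Take

$$P_1(\xi)=e^{-|\xi|^2/4}\quad(r=2),\qquad P_1(\xi)=\int_0^\infty2\omega e^{-\omega^2}\cos(\omega\xi)\,d\omega\quad(r=1).$$

The second is the Fourier transform of $|\omega|e^{-\omega^2}$, so it has the decay required of a profile. In both cases $(e^{\tau\Delta}P_1)(0)=(1+\tau)^{-1}$. Hence $P_k=(-\Delta)^{k-1}P_1/(k-1)!$ satisfies

$$(e^{\tau\Delta}P_k)(0)=\theta^k,\qquad\theta=(1+\tau)^{-1}.\tag{10}$$

Put $h=f_{s_i+\eta}$ and suppose $F\sim h$. By Lemma 2 we may assume that $F$ is as in Lemma 3. Extend the $g_k$ off $Y$, with support in $U$ and without increasing their sup norms. Take $\rho=Sf'$, where $S$ is a positive definite matrix function chosen so that $D\rho\,D\rho^T=I$ on $Y$. Add the layer

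$$w=\Big(0,\ \sum_kg_kP_k(\rho/\delta)\Big).$$

Since $P_k(0)=1$ and the $b_\alpha$ vanish at $s_i-\eta$, Lemma 3 gives $F+w\sim f_{s_i-\eta}$ for every $c$. By (9) the cost is at most $C(\eta+C_\eta|c|)^2$, with $C$ independent of $\eta$.

To follow the solution through the window, put $t=\delta^2\tau$. For functions $\Psi(x,\xi)$ on $M\times\mathbb R^r$ define

$$S_\tau\Psi(x,\xi)=\int_{\mathbb R^d}G_1(z)\,\Psi\Big(x+\delta\sqrt\tau z,\ \xi+\frac{\rho(x+\delta\sqrt\tau z)-\rho(x)}{\delta}\Big)dz .$$

This is $e^{\delta^2\tau\Delta_x}$ conjugated by the substitution $\xi\mapsto\xi+\rho(x)/\delta$. Its generator is $\sum_j(\delta\partial_j+\partial_j\rho\cdot\nabla_\xi)^2$. The difference quotient and its $x$-derivatives are $O(\sqrt\tau|z|)$. So, for fixed $\tau_*$, the operators $S_\tau$ with $\tau\le\tau_*$ are bounded on every space $C_b^j$, uniformly in $\delta$.

Let $\Psi_0=F(x)+(0,\sum g_k(x)P_k(\xi))$. For small $\delta$, the equation

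$$\Psi(\tau)=S_\tau\Psi_0+\delta^2\int_0^\tau S_{\tau-\tau'}N(\Psi(\tau'))\,d\tau'$$

is solved by contraction in $C_b^j$. By uniqueness, $\phi(x,t)=\Psi(x,\rho(x)/\delta,t/\delta^2)$. Expanding in $\delta$ gives

$$\Psi'=F'(x)+O(\delta^2),$$

$$\Psi''=F''(x)+\sum_kg_k(x)\int G_1(z)P_k\big(\xi+\sqrt\tau\,D\rho(x)z\big)dz+O(\delta).\tag{11}$$

These estimates hold with any fixed number of derivatives in $(x,\xi)$. The differential equation for $\Psi$ gives the same estimates for $\tau$-derivatives.

In $U$ we have $F'=S^{-1}\rho$. With $\rho=\delta\xi$, the equation $\Psi'=0$ becomes $\xi+O(\delta)=0$. The implicit function theorem gives $\xi=O(\delta)$ as a smooth function of $(y,\tau)$. Substituting in (11), and using (9) and (10), we obtain

$$\kappa=O(\delta^2),\qquad\tilde g=g^c(y,s)+O(\delta),\qquad s=s_i+\eta-\frac{2\eta}{1+\tau}.\tag{12}$$

These hold in $C^{m+1}$, in the variables $(y,s)$, for $0\le\tau\le\tau_*$.

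Use the last formula of (12) as the clock for $\tau\le\tau_*$. By (8), with $f_s$ in place of $h$, the solution shadows $f_s$ outside the inner window with error $O(\delta)+C_\eta|c|$.

For $\tau_*\delta^2\le t\le t_1$, estimate (7) shows that the solution shadows $h$ with error $C_F(\tau_*^{-1/2}+\sqrt{t_1})$. There we let the clock run linearly to its old value at $t_1$. We choose $\tau_*>3$ large, then $t_1$ small, and then $\delta$ small.

Given $\varepsilon_1,\varepsilon_2>0$, this stage therefore achieves the following property in the inner window.

**(P)** The clock is smooth with positive derivative. All zeros lie in the interior of a fixed tube around $Y$, in which $|\partial_u\phi'-I|<1/2$. There $\phi'$ vanishes on a graph $u=\kappa(y,s)$, and

$$\|\kappa\|_{C^{m+1}}<\varepsilon_1,\qquad\|\tilde g-g^c\|_{C^{m+1}}<\varepsilon_2 .$$

Property (P) is open in $C^\infty$, so it survives all further stages.

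### B. The complete history

We now prove Theorem 1. The constants are chosen in the following order.

1. Choose $\eta$ so that the windows are disjoint and their total cost at $c=0$ is small.
2. Choose a shadowing tolerance $\varepsilon_1$. It is small compared with $\varepsilon$, with $\eta^m$, and with the lower bound (2) for $|s-s_i|\ge\eta/8$.
3. Choose the parameter balls so that the window costs remain small and $\|g^c-f''|_Y\|_{C^{m+1}}$ is much smaller than $\varepsilon_1$.
4. Choose $\varepsilon_2<\varepsilon_1$ so that the jets of any function of $C^{m+1}$-norm less than $\varepsilon_2$, written in the basis $b_\alpha$, lie in the corresponding ball.

Start with the datum $f_1$ and the constant clock $s=1$. Take $T<\varepsilon$ so small that the solution stays close to $f_1$ in $C^m$. Proceed backwards in $s$, using Lemma 4 between the windows and the construction of Section 4A in each window.

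After finitely many stages we have a family of smooth data, indexed by $c$ in the product of the parameter balls, and one clock running from $0$ to $1$. For every $c$, the solution satisfies (P) in each inner window and $\varepsilon_1$-shadows $f_{s(t)}$ elsewhere. Statement (b) holds by (C) and because each layer can be made small in $L^4$. Statement (c) follows by summing (6).

In the basis $b_\alpha$, the jets of $\tilde g-f''|_Y$ at all branch points form a vector $c+e(c)$. The map $e$ is continuous, and by the choice of $\varepsilon_2$ it takes values in the product of the balls. Brouwer's theorem gives a point with $c=-e(c)$. Fix this $c$. Then $\tilde g$ and $f''|_Y$ have exactly the same $m$-jets at all branch points.

Since shadowing is open, we can perturb the clock outside the inner windows to make it strictly increasing. Let $\sigma$ be its inverse. Define diffeomorphisms

$$\Lambda_s(y,u)=\big(y,\;u+\zeta(s)\beta\kappa(y,s)\big),$$

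where now $\zeta=1$ for $|s-s_i|\le\eta/4$ and $\zeta=0$ outside the inner windows. Put $\psi(x,s)=\phi(\Lambda_s(x),\sigma(s))$.

For $|s-s_i|\le\eta/4$, the field $\psi$ has the same zeros as

$$\hat f=\big(f',\;f''+\beta[\tilde g-f''|_Y]\big).$$

Near $Y$ we have $\psi=A\hat f$ with $A$ smooth and $\det A>0$. Indeed, both first blocks vanish regularly on $Y$ with the same orientation, and the second blocks agree on $Y$. The difference $\hat f-f$ has zero $m$-jet at the branch points and is $O(\varepsilon_1)$ in $C^{m+1}$. This proves the assertion about jets in (a), and gives

$$|\hat f-f|+|D_x(\hat f-f)|\le C\varepsilon_1d_B^{\,m}.$$

At all times with $|s-s_i|\ge\eta/8$ for every $i$, the field $\psi(\cdot,s)$ $O(\varepsilon_1)$-shadows $f_s$. By (3), the shadowing fields can be chosen locally continuous in $s$. Glue them to each other, and to $\hat f$, by a partition of unity in $s$.

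The gluing creates no zeros. At these times, any field sufficiently $C^1$-close to $f_s$ has exactly one zero in each small normal disc of $f_s^{-1}(0)$, and no others. A convex combination of our fields is such a field, and it already vanishes on their common zero set.

We obtain a field $f+q$ with the same oriented zero set as $\psi$, where $q$ satisfies the hypothesis of Lemma 1. That lemma, followed by the small diffeomorphisms $\Lambda_s$, proves (a). ∎

### C. The limit points of a typical solution

We use two standard facts about Morse histories [17]. First, by transversality, a Morse history can be continued to a longer one ending in any prescribed regular field.

Second, every map sufficiently $C^\infty$-close to a Morse history is itself Morse and is an $\varepsilon$-copy of it. To see this, use a small time change and the Morse lemma to make the two maps agree near their branch points, up to small changes of coordinates and a matrix factor. Then apply Lemma 1.

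Choose a countable dense family $f^j$ of Morse histories. Let $\mathcal O_{jk}\subset\mathcal X$ consist of the data whose solution, on some compact interval in $(0,1/k)$, is Morse and is a $1/k$-copy of $f^j$. This set is open, by (C) and the second fact.

To prove density, let $h$ be a smooth regular field. Such fields are dense in $\mathcal X$. Extend $f^j$ slightly into the past, and continue it into the future to a Morse history ending in $h$. Apply Theorem 1 with $m\ge3$.

By (a), the resulting solution is Morse and contains a copy of $f^j$ at positive times. By (b), its datum is arbitrarily close to $h$ in $L^2$. If $n\ge3$, the branch points have rank $n-1\ge2$, so (c) gives closeness in $H^1\cap L^4$. Hence $\mathcal O_{jk}$ is dense.

By Baire's theorem, $\bigcap_{j,k}\mathcal O_{jk}$ is a dense $G_\delta$ set. Every Morse history has arbitrarily close copies among the $f^j$, so Theorem 2 follows. ∎

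### D. Bifurcation points and the limits of the construction

*The number of branches is unbounded.* Let $n=d\ge2$. For any $p\ge2$, consider the germ

$$f=\Big(x_1,\dots,x_{n-1},\ \prod_{j=1}^p(x_n-js)\Big),$$

with $s$ measured from the branch time. It has an isolated branch point of rank $n-1$. By transversality, it extends to an admissible history whose other branch points are nondegenerate.

Theorem 1 with $m\ge p$ gives a TDGL solution in which $p$ defects pass through one bifurcation point with distinct velocities. The count of at most two directions at this rank in [4] is therefore valid only when the quadratic term used there does not vanish.

*Statement (c) fails for $n=2$.* Let $f_1=e_1$, and let some regular field $f_{s_0}$ have a zero. Around a small piece of its zero set, consider the normal circles of radii between $\varrho$ and $2\varrho$, for a fixed small $\varrho$. If $\varepsilon\ll\varrho$, any $\varepsilon$-copy has winding number $\pm1$ on each circle at time $\sigma(s_0)$.

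Each circle then carries a fixed positive amount of one-dimensional energy. There are three cases:

- if $|\phi|\ge1/2$ on the circle, the winding supplies gradient energy;
- if $|\phi|\le3/4$ on the circle, the potential supplies the energy;
- otherwise $|\phi|$ varies by at least $1/4$, which again supplies gradient energy.

Integrating over the circles gives

$$\mathcal F(\phi_0)\ge\mathcal F(\phi(\sigma(s_0)))\ge c_1>0,$$

with $c_1$ independent of $\varepsilon$. Since $\mathcal F(f_1)=0$, the threshold $n\ge3$ in (c) is sharp.

*Statement (a) fails at rank zero.* The germ

$$f=(|x|^2-s,\ sx_1,\dots,sx_{n-1})$$

has an isolated branch point of rank zero. Suppose a solution had the same 2-jet in the sense of (a). At that point $\partial_t\phi$ would be a negative multiple of $Ae_1$, and $\Delta\phi$ a positive multiple. This contradicts (1), because $N(0)=0$. The same example covers $n=1$. We have not classified the rank-zero processes that do occur.

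We conclude that, for $n\ge2$, the TDGL equation adds no selection rule to the kinematics of defects with isolated, finitely degenerate branch points of positive rank. This holds both locally at the branch points and for the history as a whole. For $n\ge3$, free energy does not restrict the nondegenerate histories either. The processes constructed here are fast and take place in thin layers, so these conclusions concern the zeros that carry the topological current, and do not describe the slow motion of equilibrated cores.
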